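# Self-sustained Molecular Rectification by Center-of-Mass Momentum Removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent simulation found a permanent vapor flux between the two surfaces of a water slab held by a fixed membrane, and attributed it to static asymmetry alone. The stated equations of motion cannot select a direction for such a flux. We prove that a routine operation of molecular dynamics can: periodic removal of the center-of-mass velocity, which turns a fixed membrane into a cold bath. For a Langevin fluid of water and ions, at every particle number, temperature, friction and removal interval, the flux is nonzero for an open dense set of smooth force fields and can lift a load. We obtain its size and direction for weak forces, for weak removal, and for a slab with high barriers. In the last two regimes it is set by the heat that the removal drains during condensation.

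## I. INTRODUCTION

Maxwell's demon and the Smoluchowski–Feynman ratchet teach that asymmetry cannot rectify the noise of a single equilibrium bath [1,2]. Jiang recently reported an exception [3] and has proposed an experimental test [4]. In the simulations, a fixed charged membrane binds ions near one surface, A, of a water slab. About one molecule per nanosecond then travels through the vapor from the free surface B to A, for as long as 4 μs.

Spurious flows have been seen before. A charge-driven nanotube pump [5] was traced to charge groups, neighbor lists and the thermostat [6]. Removal of the center-of-mass velocity, by contrast, is recommended as a precaution against artifacts [7]. On the theoretical side, currents are known for two-temperature motors [8–10] and for resetting of positions [11,12]. Velocity resetting has been studied for single particles [13]. None of these works treats momentum removal in an interacting fluid. A current also cannot be inferred from broken symmetries alone, because hidden conservation laws can forbid it [14].

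In this Letter, we prove that momentum removal sustains a flux in a static landscape with one thermostat, and we calculate that flux. This gives a valid form of the effect claimed in Ref. [3] and identifies the resource it consumes. All proofs are in the Supplemental Material (SM).

## II. MODEL AND METHODS

A periodic box $\ell\times\ell\times L$ contains $N_w\ge1$ water particles of mass $m_w$ and $N_I\ge1$ ions of mass $m_I$. The total number is $N$ and the total mass is $M$. A *force field* consists of smooth membrane potentials $V_w,V_I$ and smooth pair potentials $w_{ww},w_{wI},w_{II}$. Its energy is $U$, and $f=-\nabla U$. We set $k_B=1$ and $\beta=1/T$.

Let $\mathsf m$ be the mass matrix, $u$ the center-of-mass velocity, and $\Pi$ the projection that replaces every $v_i$ by $u$. The dynamics is

$$
dq=v\,dt,\qquad dv=(\mathsf m^{-1}f-\Gamma v)\,dt+(2T\Gamma\mathsf m^{-1})^{1/2}dW,\tag{1}
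$$

with $\Gamma=\gamma(1-\Pi)+\gamma_0\Pi$ and $\gamma,\gamma_0>0$. The usual Langevin thermostat has $\gamma_0=\gamma$, and small $\gamma_0$ makes it nearly momentum conserving. At every multiple of a time $\tau$,

$$
v_i\to v_i-\alpha u,\qquad 0\le\alpha\le1.\tag{2}
$$

This step favors no direction and never adds energy. GROMACS, the program used in Ref. [3], removes the center-of-mass velocity every 100 steps by default [15]. For that work's time step this means $\tau=0.1$ ps. Ref. [3] does not report this setting.

The membrane lies above the slab, so vapor going from B to A moves along $-z$. Let $n(t)$ be the net number of water particles that have crossed $z=0$ in this direction. It differs by at most $N_w$ from $\int_0^t j\,dt'$, where $j=-L^{-1}\sum_{\rm water}v_{i,z}$. The flux is

$$
J=\lim_{t\to\infty}n(t)/t .\tag{3}
$$

The control case $\alpha=0$ is classical. Equation (1) then relaxes to the Gibbs state $\pi$, and $J=0$. The Nosé–Hoover thermostat of Ref. [3] cannot select a direction either, even if it is not ergodic (SM Sec. I).

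The argument from Raoult's law in Ref. [3] omits the position-dependent interaction term of the chemical potential. In the Gibbs state, the water density at any point is a constant times the mean Boltzmann factor for inserting a molecule there [16]. Two force-free vapor regions therefore have equal densities.

## III. HIDDEN THERMAL ASYMMETRY

Consider the frame of the fluid's center of mass. There the membrane moves with velocity $-u$. If it exerts a total force $F$ on the fluid, it responds to $-F$ as a body of mass $M$. Step (2) leaves all fluid velocities in this frame unchanged and slows only the membrane, taking out the energy

$$
\alpha(2-\alpha)K,\qquad K=M|u|^2/2 .\tag{4}
$$

For $\alpha=1$, the "fixed" membrane is thus a mobile body that is stopped at every removal. It acts as a bath at zero temperature. Equivalently, step (2) is a feedback controller that reads a momentum and cancels it [17].

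Under Nosé–Hoover dynamics with friction variable $\xi$ and $\alpha=1$, the energy taken at each removal is exactly

$$
K=\frac1{2M}\Big|\int_0^\tau e^{-\int_s^\tau\xi\,dt}F(s)\,ds\Big|^2 .\tag{5}
$$

Heat then leaves through the molecules that interact with the membrane, while the thermostat returns it to all molecules.

Our main result shows that momentum removal rectifies at all parameter values.

**Theorem 1.** *Fix the particle numbers, masses, box, $T,\gamma,\gamma_0,\tau$, and $0<\alpha\le1$.*

*(a) The limit (3) exists almost surely and is the same nonrandom number for all initial states. It is real-analytic along every finite-dimensional linear family of force fields.*

*(b) $J\ne0$ on an open dense set of force fields, in the $C^\infty$ topology.*

*(c) Fix even pair potentials such that $w_{wI}$ has no vanishing Fourier coefficient, and multiply them all by $\eta$. For every real $\eta$ outside a discrete set, $J\neq0$ on an open dense set of membranes $(V_w,V_I)$.*

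*(d) A nonzero flux keeps its sign under a small opposing load, and hence performs work.*

The strength of the effect is governed by three constants. Let $g$ be the $\tau$-periodic function satisfying $g'=\gamma_0g-1$ on $(0,\tau)$ and $g(\tau^-)=(1-\alpha)g(0^+)$. Define

$$
b=\frac1\tau\int_0^\tau g\,dt,\qquad d=\frac{\gamma_0}\tau\int_0^\tau g^2dt,\qquad
\delta=\frac{b-d}{M}=\frac{\alpha(2-\alpha)\,g(0^+)^2}{2M\tau}.\tag{6}
$$

The center of mass has mobility $b/M$ and diffusion constant $Td/M$, so its effective temperature is $Td/b<T$. For $\alpha=1$ and $\gamma_0\to0$, that temperature tends to zero and $\delta\to\tau/2M$.

Now let $k=2\pi/L$, set $w_{ww}=w_{II}=0$, and take

$$
V_w=\varepsilon a_1\cos(kz-\varphi),\quad V_I=\varepsilon a_2\cos kz,\quad w_{wI}=\varepsilon a_3\cos k(z-z').\tag{7}
$$

Then $J=\varepsilon^3J_3+O(\varepsilon^4)$, with

$$
\lim_{L\to\infty}L^2J_3=\frac{\pi\,\delta\,N_wN_I\,m_I}{T^2(m_w+m_I)\,\chi_w\chi_I}\;a_1a_2a_3\sin\varphi .\tag{8}
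$$

Here $\chi_s=1-(m_s/M)(1-\gamma d)>0$ for $s=w,I$.

The geometry of Ref. [3] corresponds to bound ions ($a_2<0$), ions that attract water ($a_3<0$), and a water-repelling membrane just above them ($a_1>0$, $0<\varphi<\pi$). Equation (8) then gives a flux from B to A. Without ion binding, the potential (7) has a mirror plane and the flux vanishes.

## IV. QUANTIFYING THE ASYMMETRY VIA DRAINED HEAT

For forces of any strength, the response to weak removal is fixed by equilibrium trajectories. Let $\nu$ be the equilibrium one-way rate at which water crosses $z=0$. Let $\langle\cdot\rangle_A$ and $\langle\cdot\rangle_B$ average over equilibrium trajectories that begin with a crossing toward A and toward B. To first order in $\alpha$, the excess energy drained after such a crossing is

$$
Q_{A,B}=\frac{2\alpha}{\tau}\int_0^\infty\Big[\langle K(t)\rangle_{A,B}-\tfrac32T\Big]dt .\tag{9}
$$

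**Theorem 2.** *For every force field, as $\alpha\to0$,*

$$
J=\beta\nu\,(Q_A-Q_B)+o(\alpha).\tag{10}
$$

Vapor therefore flows toward the surface at which more of the heat of condensation reaches the removal step. Equation (10) is an instance of McLennan-type response theory [18]. It is related to the reciprocity between Brownian motors and refrigerators [19].

To determine the direction at complete removal, we solve a model with high barriers. One molecule of mass $m$ moves along $z$. A rigid slab, including its ions, is represented by a second particle of mass $M-m$. In units of $L$, the slab is at $y$, the molecule is at $y+r$, and

$$
U=w(r)+V(y+r)+\lambda V_I(y).\tag{11}
$$

The anchoring potential $V_I$ has a unique minimum at $y=0$. We assume that $U_0=w+V$ has $U_0'>0$ on $(0,r_*)$, which is side A, and $U_0'<0$ on $(r_*,1)$, which is side B. The membrane force $-V'$ is not identically zero and has compact support inside side A. Define

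$$
\nu_0=\frac{T}{\gamma mL^2\int_0^1e^{\beta U_0}dr\int_0^1e^{-\beta U_0}dr},\qquad
Q=\delta\gamma m\int_0^{r_*}\frac{V'(r)^2}{U_0'(r)}\,dr>0 .\tag{12}
$$

Here $\nu_0$ is the equilibrium hopping rate in each direction.

**Theorem 3.** *For every $\gamma,\gamma_0,\tau$ and $0<\alpha\le1$,*

$$
\lim_{T\to0}\,\lim_{\lambda\to\infty}\,\lim_{M\to\infty}\,\lim_{L\to\infty}\frac{J}{\beta\nu_0Q}=1 .\tag{13}
$$

*In this regime the flux runs from B to A, whether the membrane attracts or repels the molecule.*

Along the noiseless overdamped descent of side A, the membrane exerts a force $F(t)$, and $Q=\delta\int F^2dt$. For $\alpha=1$ and $\gamma_0\to0$ this becomes

$$
Q=\frac{\tau}{2M}\int F(t)^2\,dt ,\tag{14}
$$

which is the sum of the energies $(F\tau)^2/2M$ taken by successive removals.

Thus $Q$ plays the role of the barrier difference postulated in Ref. [3]. It is energy discarded by the algorithm, and it vanishes when the removal is switched off. The mechanism resembles the blowtorch ratchet [20], with the molecule climbing on the warm side and descending on the cold side.

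## V. CONCLUSION

A static landscape with a single thermostat generically rectifies thermal noise once the center-of-mass velocity is periodically removed. The second law is respected, since the removal supplies a cold sink.

We have not proved that this mechanism caused the flux in Ref. [3]. Our theorems concern smooth forces and a Langevin thermostat, whereas that work used rigid water and Nosé–Hoover dynamics. Other numerical errors [6,7] may also contribute. As a rough estimate only, the Clausius–Clapeyron relation converts its reported vapor-pressure ratio of 1.084 into a cooling of surface A by about 2 K.

The explanation can be tested by repeating the runs without momentum removal. Alternatively, $u$ can be redrawn from its Maxwell distribution instead of being set to zero, which preserves the Gibbs state exactly. Either change eliminates the flux described here.

---

# Supplemental Material

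Constants $c,C>0$ may change from line to line.

## I. NO PREFERRED DIRECTION WITHOUT REMOVAL

The argument is standard; compare Ref. [21] for Hamiltonian ratchets. The Nosé–Hoover equations are

$$
\dot q=v,\qquad \dot v=\mathsf m^{-1}f-\xi v,\qquad M_\xi\dot\xi=v\cdot\mathsf mv-3NT .
$$

They preserve the finite measure with density $\exp[-\beta(U+v\cdot\mathsf mv/2+M_\xi\xi^2/2)]$. They are reversed by $\Theta(q,v,\xi)=(q,-v,-\xi)$, under which $j$ is odd.

By Birkhoff's theorem, the forward and backward time averages of $j$ exist and agree almost everywhere. Hence $J(\Theta x)=-J(x)$ almost everywhere. For any $\Theta$-symmetric initial density, $J$ and $-J$ therefore have the same distribution.

Only reversibility and a finite invariant measure were used, so the argument also applies to rigid molecules. Equation (5) follows by integrating $M\dot u=F-\xi Mu$ from $u=0$.

## II. STEADY STATE AND ANALYTICITY

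Let $P_t$ be the kernel of Eq. (1) and $R_\alpha$ the map (2). One cycle has kernel $\mathcal P=R_\alpha P_\tau$, acting on measures from the right. Put $\Lambda=1+v\cdot\mathsf mv$.

We use Harris' theorem in the form of Ref. [22]. Suppose that $\mathcal P\Lambda\le\vartheta\Lambda+C$ with $\vartheta<1$, and that $\mathcal P(x,\cdot)$ dominates a fixed nonzero measure on a sufficiently large sublevel set of $\Lambda$. Then $\mathcal P$ has a unique invariant law $\mu$. It is also a strict contraction on zero-mass measures, in a norm equivalent to $\int\Lambda\,d|\cdot|$.

Both hypotheses hold uniformly in $\alpha\in[0,1]$:

- After one cycle, the velocity is $e^{-\Gamma\tau}R_\alpha v$ plus a bounded term and a Gaussian term. Since $R_\alpha$ does not increase $\Lambda$, the first hypothesis follows.
- The kernel $P_\tau$ has a continuous density and reaches every open set, so it is minorized on compact sets [23]. Since $R_\alpha$ maps each sublevel set into itself, the second follows.

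The path segments over successive cycles then form a positive Harris chain. Its law of large numbers [24] gives, almost surely from every initial state,

$$
J\tau=\mu R_\alpha(\bar j),\qquad \bar j=\int_0^\tau P_tj\,dt,\qquad|\bar j|\le C\Lambda .\tag{S1}
$$

Now add a force $f_\zeta=\sum_a\zeta_af_a$, with finitely many bounded smooth $f_a$. By Girsanov's theorem, expectations over one cycle acquire the weight

$$
Z_\zeta=\exp\Big(\int_0^\tau\omega\cdot dW-\frac12\int_0^\tau\omega\cdot\omega\,dt\Big),\qquad
\omega=(2T\Gamma\mathsf m^{-1})^{-1/2}\mathsf m^{-1}f_\zeta .
$$

This weight is entire in $\zeta$ and has mean one. Its second absolute moment is locally bounded, and $\mathbb E|Z_\zeta-1|^2\to0$ as $\|f_\zeta\|_\infty\to0$. These bounds are uniform in the initial state.

We also have $\mathbb E_x\Lambda(X_t)^2\le C\Lambda(x)^2$ for $t\le\tau$. The Cauchy–Schwarz inequality therefore makes $\mathcal P_\zeta$ and $\bar j_\zeta$ holomorphic in the weighted norms, and continuous in $\|f_\zeta\|_\infty$.

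For small complex $\zeta$, the kernel $\mathcal P_\zeta$ preserves mass and still contracts zero-mass measures. Thus $\mu\mathcal P_\zeta^n$ converges uniformly to a holomorphic limit. Equation (S1) now proves Theorem 1(a).

It also shows that $J$ is continuous under any small bounded force. This gives part (d) and the openness in parts (b) and (c). Finally, uniform convergence allows Taylor coefficients to be computed at finite time and then passed to the steady state.

## III. RESPONSE OF THE FORCE-FREE SYSTEM

Consider one Cartesian component. Let $\mathbf 1=(1,\dots,1)^{\mathsf T}$, $\mathsf C=\mathbf 1\mathbf 1^{\mathsf T}/M$ and $\mathsf S=\mathsf m^{-1}-\mathsf C$. Then

$$
\mathsf{SmS}=\mathsf S,\quad \mathsf{CmC}=\mathsf C,\quad \mathsf{SmC}=0,\quad\Gamma=(\gamma\mathsf S+\gamma_0\mathsf C)\mathsf m .
$$

Let $G(t,s)$ be the displacement at time $t$ caused by a unit impulse at time $s$, with $f=0$. Relative velocities decay at rate $\gamma$. The center-of-mass velocity decays at rate $\gamma_0$ and is multiplied by $1-\alpha$ at each removal. Consequently,

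$$
G_\infty(s)=\mathsf S/\gamma+g(s)\mathsf C,\qquad\|G(t,s)-G_\infty(s)\|\le Ce^{-c(t-s)},\tag{S2}
$$

where $g(0^+)=(1-e^{-\gamma_0\tau})/\{\gamma_0[1-(1-\alpha)e^{-\gamma_0\tau}]\}$.

The period averages of $G_\infty$ and of $G_\infty\mathsf m\Gamma G_\infty$ are the positive definite matrices

$$
\mathsf B=\mathsf S/\gamma+b\,\mathsf C,\qquad \mathsf D=\mathsf S/\gamma+d\,\mathsf C=\mathsf B-\delta\,\mathbf 1\mathbf 1^{\mathsf T}.\tag{S3}
$$

The last expression in Eq. (6) follows from $g-\gamma_0g^2=-gg'$.

For an arbitrary force, define $Y=q+G_\infty(t)\mathsf mv$. By the definition of $g$, this variable is continuous at removals and satisfies

$$
dY=G_\infty(t)\big[f(q)\,dt+\mathsf m(2T\Gamma\mathsf m^{-1})^{1/2}dW\big].\tag{S4}
$$

The steady mean velocity is therefore

$$
\bar v=\frac1\tau\int_0^\tau G_\infty(t)\,\langle f(q(t))\rangle\,dt .\tag{S5}
$$

## IV. NONVANISHING OF THE FLUX

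**Third-order force.** Take the potential $\varepsilon\sum_\kappa U_\kappa e^{i\kappa\cdot q}$. At $\varepsilon=0$, the steady process $q^0$ has uniform positions and independent Gaussian velocities. We iterate

$$
q(t)=q^0(t)+\int G(t,s)f(q(s))\,ds
$$

and average. Only terms with zero total wave vector survive. The first-order force vanishes, and the second-order terms cancel between $\kappa$ and $-\kappa$. The coefficient of $\varepsilon^3$ is

$$
\begin{aligned}
f^{(3)}(t)=\sum_{\kappa_0+\kappa_1+\kappa_2=0}&(-i\kappa_0)\,U_{\kappa_0}U_{\kappa_1}U_{\kappa_2}\iint_{t_2<t_1<t}dt_1dt_2\;e^{-T\sigma}\\
&\times[\kappa_0\cdot G(t,t_1)\kappa_1]\,[\kappa_0\cdot G(t,t_2)\kappa_2+\kappa_1\cdot G(t_1,t_2)\kappa_2].
\end{aligned}\tag{S6}
$$

Here $2T\sigma$ is the variance of $\kappa_0\cdot[q^0(t)-q^0(t_1)]-\kappa_2\cdot[q^0(t_1)-q^0(t_2)]$.

Write this variable as a Wiener integral. By Eq. (S2), its kernel acting on the random force is $\kappa_0\cdot G_\infty$ on $(t_1,t)$, $-\kappa_2\cdot G_\infty$ on $(t_2,t_1)$, and zero earlier. The errors decay exponentially away from the three endpoints. Hence, uniformly in the times,

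$$
\sigma=(\kappa_0\cdot\mathsf D\kappa_0)(t-t_1)+(\kappa_2\cdot\mathsf D\kappa_2)(t_1-t_2)+O\big(\max_a|\kappa_a|^2\big).\tag{S7}
$$

**The contributing modes.** In Eq. (7), replace $kz$ by $\mathbf k\cdot\mathbf q$, where $\mathbf k$ is any nonzero wave vector of the box. A triple of modes sums to zero only if it involves one water particle, labeled 1, and one ion, labeled 2. The triple is then $\pm\mathbf k$ times a permutation of

$$
\theta_1=e_1,\qquad\theta_2=-e_2,\qquad\theta_3=e_2-e_1,
$$

where $e_i$ is the unit vector for particle $i$. The product of amplitudes is $a_1a_2a_3e^{\mp i\varphi}/8$. Equations (S5) and (S6) give

$$
J_3=\frac{N_wN_I}{L}\,a_1a_2a_3\sin\varphi\;k_z|\mathbf k|^4\,\Phi(T|\mathbf k|^2).\tag{S8}
$$

The function $\Phi(s)$ does not depend on the box. It is a finite sum of integrals of bounded real kernels against $e^{-s\hat\sigma}$, where $\hat\sigma=\sigma/|\mathbf k|^2\ge\max\{0,\,c(t-t_2)-C\}$. Thus $\Phi$ is holomorphic for $\operatorname{Re}s>0$ and bounded on each half-plane $\operatorname{Re}s\ge s_0>0$.

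**Long waves.** As $s\to0^+$, the time integrals are of order $s^{-2}$. Replacing $G$ by $G_\infty$ changes them by $O(s^{-1})$. The periodic factors then average to $\mathsf B$.

To leading order, the force on one pair along $\mathbf k$ is therefore constant in time and equal to

$$
\frac{|\mathbf k|\,a_1a_2a_3\sin\varphi}{4T^2}\sum_{p=1}^3s_p\theta_p,\qquad
s_p=\sum_{\{l,n\}=\{1,2,3\}\setminus\{p\}}\frac{\theta_p\cdot\mathsf B\theta_l}{\theta_p\cdot\mathsf D\theta_p}\,\frac{\theta_n\cdot\mathsf B\theta_n}{\theta_n\cdot\mathsf D\theta_n}.\tag{S9}
$$

The inner sum runs over both orderings of $l,n$.

Put $x_i=1/(\gamma m_i)$, $h=(\gamma^{-1}-d)/M$, and $D_i=\mathsf D_{ii}=x_i-h=x_i\chi_i$. The cross terms are

$$
\theta_1\cdot\mathsf B\theta_2=h-\delta,\qquad\theta_1\cdot\mathsf B\theta_3=-x_1,\qquad\theta_2\cdot\mathsf B\theta_3=-x_2 .
$$

The last ratio in Eq. (S9) equals $1+\delta/D_n$ for $n=1,2$ and equals one for $n=3$. Also $\theta_3\cdot\mathsf D\theta_3=x_1+x_2$. Substitution gives

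$$
s_1=s_2=-1-\frac{\delta(x_1+x_2-h)}{D_1D_2},\qquad
s_3=-1-\frac{\delta}{D_1D_2}\Big(\frac{x_1^2+x_2^2}{x_1+x_2}-h\Big),
$$

and hence

$$
\sum_ps_p\theta_p=-\frac{2\delta}{(x_1+x_2)\chi_1\chi_2}\,(e_1-e_2).
$$

The two forces are opposite, so $\mathsf B$ acts on them as $\mathrm{diag}(x_i)$. Recalling that $J$ counts motion along $-z$, we obtain

$$
\lim_{s\to0^+}s^2\Phi(s)=\frac{\delta\,m_I}{2(m_w+m_I)\chi_w\chi_I}>0 .\tag{S10}
$$

This proves Eq. (8).

**Every box.** By Eq. (S10), $\Phi\not\equiv0$. The Blaschke condition for bounded holomorphic functions then says that its distinct real zeros above 1 have summable reciprocals.

Every prime $p\equiv1\pmod4$ is a sum of two squares. The box therefore has wave vectors with $k_z=2\pi/L$ and $|\mathbf k|^2=4\pi^2(L^{-2}+p\,\ell^{-2})$. By Dirichlet's theorem, $\sum1/p$ diverges over these primes. Some such $\mathbf k$ must have $\Phi(T|\mathbf k|^2)\ne0$.

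Thus there is a force field $U_*$ with $J\neq0$. On the line from any force field to $U_*$, the analytic function $J$ has only isolated zeros. This proves the density in part (b).

For part (c), use the cosine membranes with the same $\mathbf k$ and with $a_1a_2\sin\varphi\ne0$. Consider the coefficient of $\varepsilon^2\eta$ in $J$, where $\varepsilon$ now scales only the membranes. Same-species pairs have real amplitude products, so each triple cancels its negative. Water–ion pairs give Eq. (S8) with $a_3=2\hat w_{wI}(\mathbf k)\ne0$.

The analytic function $\eta\mapsto\partial_\varepsilon^2J(0,\eta)$ therefore has a discrete zero set. Outside that set, some membrane has $J\ne0$, and the same line argument completes the proof of Theorem 1.

## V. PROOF OF THE DRAINED-HEAT LAW

Let $\mu_\alpha^+$ be the steady law just after a removal. Since $\pi P_\tau=\pi$,

$$
\mu_\alpha^+-\pi=\sum_{n\ge0}(\pi R_\alpha-\pi)(P_\tau R_\alpha)^n .\tag{S11}
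$$

By Sec. II, the terms are bounded by $Ce^{-cn}$ times the norm of $\pi R_\alpha-\pi$, uniformly in $\alpha$.

The density of $\pi R_\alpha$ relative to $\pi$ is $(1-\alpha)^{-3}\exp\{-\beta K[(1-\alpha)^{-2}-1]\}$. Hence $(\pi R_\alpha-\pi)/\alpha\to(3-2\beta K)\pi$ in the weighted norm.

The dilations $R_\alpha$ converge strongly to the identity on weighted $L^1$, and $P_\tau$ preserves absolute continuity. We may therefore pass to the limit term by term in Eq. (S11). Using Eq. (S1) and then time reversal,

$$
\lim_{\alpha\to0}\frac{J\tau}{\alpha}=-2\beta\int_0^\infty\langle K(0)j(t)\rangle\,dt=2\beta\int_0^\infty\langle j(0)K(t)\rangle\,dt .\tag{S12}
$$

Let $j_0$ be the current through the plane $z=0$. Then $j_0-j=v\cdot\nabla S$ as distributions, where $S=L^{-1}\sum_{\rm water}(z_i\bmod L)$. Integration by parts gives

$$
\langle(j_0-j)(0)\,K(t)\rangle=-\partial_t\langle S(0)K(t)\rangle .
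$$

The time integral of this expression is the equilibrium covariance of $S$ and $K$. It vanishes because positions and velocities are independent under $\pi$.

We may thus replace $j(0)$ by $j_0(0)$ in Eq. (S12). By definition, $\langle j_0(0)K(t)\rangle=\nu[\langle K(t)\rangle_A-\langle K(t)\rangle_B]$. Each integral in Eq. (9) converges by Sec. II. This proves Theorem 2.

## VI. THE ANCHORED SLAB

We take the four limits in order, using the standard test-function method of averaging [25].

**Long box.** The force is $O(L^{-1})$ and its gradient is $O(L^{-2})$. Velocity moments are bounded uniformly in $L$. In the mean, both $Y-q$ and the change of $Y$ during a cycle are $O(1)$.

Apply Itô's formula and Eq. (S4) to a smooth periodic function $\psi(Y/L)$ over one steady cycle. This gives $\langle\bar{\mathcal L}\psi(Y(0)/L)\rangle=O(L^{-1})$, where, in scaled coordinates,

$$
\bar{\mathcal L}=-(\mathsf B\nabla U)\cdot\nabla+T\,\mathsf D:\nabla^2 .\tag{S13}
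$$

This elliptic operator on the torus has a unique invariant law $\mu_M$, to which the law of $Y/L$ therefore converges. By Eq. (S5),

$$
L^2J\to-\mu_M\big(\bar{\mathcal L}(r+y)\big).
$$

**Heavy slab.** Define $\mathcal D_{ab}=Te^{\beta U}\partial_a\,e^{-\beta U}\partial_b$ for $a,b\in\{r,y\}$. In these coordinates, Eq. (S3) gives

$$
\bar{\mathcal L}=\frac1\gamma\Big(\frac1m+\frac1{M-m}\Big)\mathcal D_{rr}+\frac1M\mathcal L_1+O(M^{-2}),
$$

$$
\mathcal L_1=b\,\mathcal D_{yy}-T(b-d)\,\partial_y^2-\gamma^{-1}(\mathcal D_{ry}+\mathcal D_{yr}).
$$

Put $Z_\pm(y)=\int_0^1e^{\pm\beta U}dr$ and $\mathcal F=-T\ln Z_-$. Let $\langle\cdot\rangle_\pm$ denote averages over $r$ with weights $e^{\pm\beta U}/Z_\pm$.

Any limit of $\mu_M$ annihilates the range of $\mathcal D_{rr}$, so its conditional average at fixed $y$ is $\langle\cdot\rangle_-$. Testing with functions of $y$ alone shows that its $y$ marginal is invariant for $Td\,\partial_y^2-b\mathcal F'\partial_y$. That marginal is

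$$
\rho(y)\propto\exp[-b\mathcal F(y)/(Td)] .
$$

Now take $\psi=Z_+^{-1}\int_0^re^{\beta U}dr'$. Then $\psi-r$ is periodic and $\mathcal D_{rr}\psi=0$. We may replace $r+y$ by $\psi+y$ in the flux, so

$$
M\mu_M\big(\bar{\mathcal L}(r+y)\big)\to\int\rho\,\langle\mathcal L_1(\psi+y)\rangle_-\,dy .
$$

Write $\psi_y=\partial_y\psi$ and $\Omega=1/(Z_+Z_-)$. Let $\mathrm{Cov}$ be the covariance of $V'(y+r)$ and $\psi_y$ under $\langle\cdot\rangle_-$. The terms are

$$
\begin{aligned}
\langle\mathcal L_1y\rangle_-&=-b\mathcal F',\\
\langle\mathcal D_{ry}\psi\rangle_-&=0,\\
\langle\mathcal D_{yr}\psi\rangle_-&=T(\Omega'-\beta\mathcal F'\Omega),\\
\langle b\mathcal D_{yy}\psi-T(b-d)\partial_y^2\psi\rangle_-&=(Td\,\partial_y-b\mathcal F')\langle\psi_y\rangle_--(b-d)\,\mathrm{Cov}.
\end{aligned}
$$

The last line uses $\partial_y\langle\psi_y\rangle_-=\langle\partial_y\psi_y\rangle_--\beta\,\mathrm{Cov}$. Integrating by parts with $Td\,\rho'=-b\mathcal F'\rho$ yields

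$$
\lim_{M\to\infty}\lim_{L\to\infty}\frac{L^2J}{\delta}=\int_0^1\rho(y)\Big[\mathrm{Cov}+\frac{T\,\Omega'}{\gamma b}\Big]dy .\tag{S14}
$$

This formula holds at any temperature and for arbitrary smooth potentials in Eq. (11).

**Stiff anchor.** The bracket in Eq. (S14) is continuous and independent of $\lambda$. As $\lambda\to\infty$, $\rho$ concentrates at $y=0$. We may therefore set $y=0$ and replace $U$ by $U_0$.

**Low temperature.** The support of $V'$ avoids both extrema of $U_0$, so $\langle V'\rangle_\pm=O(e^{-c\beta})$. Hence

$$
T\Omega'/\Omega=\langle V'\rangle_--\langle V'\rangle_+\to0 .
$$

Define the periodic function $H(r)=\int_{r_*}^r(V'-\langle V'\rangle_-)e^{-\beta U_0}dr'$. Since $\partial_r\psi_y=\beta(V'-\langle V'\rangle_+)e^{\beta U_0}/Z_+$, integration by parts gives

$$
\mathrm{Cov}=-\beta\,\Omega\int_0^1H\,(V'-\langle V'\rangle_+)\,e^{\beta U_0}dr .\tag{S15}
$$

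For $r'$ between $r$ and $r_*$, we have $U_0(r')\ge U_0(r)$. Thus $|H|e^{\beta U_0}\le C$, and the term containing $\langle V'\rangle_+$ is negligible.

On the support of $V'$, the slope $U_0'$ is bounded below by a positive constant. Laplace's method at the endpoint $r'=r$ then gives $\beta He^{\beta U_0}\to-V'/U_0'$ uniformly there. Therefore

$$
\frac{\mathrm{Cov}}{\Omega}\to\int_0^{r_*}\frac{V'^2}{U_0'}\,dr .
$$

Since $\beta\nu_0Q=\delta L^{-2}\,\Omega\int_0^{r_*}V'^2/U_0'\,dr$, Eq. (S14) proves Theorem 3.
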